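# Ground states of thin spherical ferromagnets for every value of the anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all minimizers of $\int_{\mathbb S^2}|\nabla m|^2+\kappa(m\cdot n)^2$ among maps $m:\mathbb S^2\to\mathbb S^2$, for every real $\kappa$. There is a single transition value $\kappa_*\in(-4,-3)$. Below it the minimizers are the two normal fields. Above it, including the whole easy-surface range $\kappa>0$, the minimizer is an axisymmetric "onion" state, unique up to rotations. We also prove that every energy-minimizing skyrmion on the sphere is axisymmetric, and we prove the conjecture of Di Fratta, Fiorenza and Slastikov that ground states on the circular cylinder are in-plane.

## 1. Introduction

The energy of a thin spherical ferromagnetic or nematic shell is
$$E_\kappa(m)=\int_{\mathbb S^2}|\nabla m|^2+\kappa\,(m\cdot n)^2,\qquad m\in H^1(\mathbb S^2,\mathbb S^2),\quad n(x)=x .$$

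### Previous results

*Ground states.* Di Fratta, Slastikov and Zarnescu [2] proved that $\pm n$ are the only minimizers when $\kappa\le-4$. For $\kappa>-4$, $\kappa\neq0$, to our knowledge neither the minimizers nor their symmetry were known. The case $\kappa>0$ is the problem that motivated the study of the cylinder by Di Fratta, Fiorenza and Slastikov [1]. The paper [3] obtains axial symmetry after adding a penalty term, and notes that for $E_\kappa$ itself there is only numerical evidence, with candidates of degrees $0$ and $\pm1$. Ignat and Jerrard [6] found the asymptotics of the energy as $\kappa\to+\infty$.

*Skyrmions.* For $\kappa<0$, Melcher and Sakellaris [4] proved that $E_\kappa$ has a minimizer among maps of degree zero, called a skyrmion. They describe its symmetry as a "notoriously difficult problem". Schroeder proved that minimizers in the axisymmetric class are local minimizers when $\kappa<-24$ (see [5]). For chiral skyrmions in the plane, symmetry was recently proved by calibration by Duan [7], by Di Fratta, Muratov, Simon and Slastikov [8], and by Li [9].

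### New results

A *profile* is a continuous $f:[0,\pi]\to[0,\pi]$ with $f(0)=0$ and $f(\pi)=\pi$. For $a\in\mathbb S^2$ put
$$m_{f,a}(x)=\cos f(t)\,x-\sin f(t)\,\nabla t,\qquad t=\operatorname{dist}(x,a).$$
This map is axisymmetric and has degree zero, and $f(t)=t$ gives the constant $a$. We write $m_f$ when the axis is irrelevant. Throughout,
$$\sigma=\sin t,\quad c=\cos t,\quad \chi=\cot t,\quad S=\sin f(t),\quad C=\cos f(t).$$
The Euler–Lagrange equation for profiles is
$$\mathcal E(f):=f''+\chi f'-SC\chi^2-2S^2\chi+(\kappa+1)SC=0.\tag{1.1}$$

**Theorem 1.** *There is $\kappa_*\in(-4,-3)$, and for each $\kappa\ge\kappa_*$ a smooth profile $f_\kappa$ solving (1.1), with $f_\kappa'>0$ and $f_\kappa(\pi-t)=\pi-f_\kappa(t)$, such that the minimizers of $E_\kappa$ are exactly:*

- *the fields $\pm n$, if $\kappa<\kappa_*$;*
- *the fields $m_{f_\kappa,a}$, $a\in\mathbb S^2$, if $\kappa>\kappa_*$;*
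- *both families, if $\kappa=\kappa_*$.*

In particular, for $\kappa>0$ no state of degree $\pm1$ and no swirling vortex state is ever a ground state. Minimality of the onion state was conjectured in [5] for $-4\le\kappa<0$. Theorem 1 confirms this with $-4$ replaced by the correct threshold.

**Theorem 2.** *For every $\kappa<0$, every minimizer of $E_\kappa$ among maps of degree zero equals $m_{f,a}$ for some $a\in\mathbb S^2$ and some strictly increasing profile $f$.*

We do not prove uniqueness of this profile for $\kappa<\kappa_*$.

**Theorem 3** (Conjecture (C) of [1])**.** *Let $K>0$ and $n(t)=(\cos t,\sin t,0)$. Every minimizer of*
$$\mathcal F(m)=\frac1{2\pi}\int_0^{2\pi}|m'|^2+K|m\times n|^2\,dt$$
*among $2\pi$-periodic $H^1$ maps into $\mathbb S^2$ satisfies $m_3\equiv0$.*

This was known for $K\ge3$ [1]. Since [1] reduces the cylinder to $\mathcal F$ and classifies the in-plane minimizers, Theorem 3 completes the classification on the cylinder.

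### Method

Section 2 writes $E_\kappa(m)-E_\kappa(m_f)$ as a sum of squares minus a defect carried by the level sets of $m\cdot n$. For $\kappa_*\le\kappa<0$ the defect is controlled by a calibration, as in [7–9].

For $\kappa>0$ we use a new sharp inequality between the bending of a unit tangent field on a spherical domain and the area and perimeter of that domain. It is proved by a loss-free variant of the vortex-ball construction of Sandier [10] and Jerrard [11].

For skyrmions with $\kappa<\kappa_*$, no lower bound affine in the degree can be sharp, because both $n$ and $-n$ have smaller energy. There we use a rearrangement.

## 2. A level-set identity

Minimizers of $E_\kappa$ exist by the direct method. Minimizers, global or within a degree class, are weak solutions of the Euler–Lagrange system. Weak solutions are smooth ([14, Ch. 4]; see also [5, §2.1]), hence real-analytic [15].

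For a smooth unit tangent field $e$, let $q=(\operatorname{div}e)e-\nabla_ee$. This is the connection form of the frame $(e,e^\perp)$, turned by a right angle. The structure equation and the Gauss–Bonnet formula give
$$|q|=|\nabla e|,\qquad q\cdot e=\operatorname{div}e,\qquad \operatorname{div}q=-1,\qquad \int_{\partial\Omega}q\cdot\nu=2\pi\operatorname{ind}(e,\Omega)-|\Omega|.\tag{2.1}$$
Here $\nabla e$ is the covariant derivative, $\Omega$ is a smooth domain near whose boundary $e$ is defined, and $\operatorname{ind}(e,\Omega)$ is the total index of any extension of $e$ to $\Omega$.

Fix a real-analytic $m\neq\pm n$, of degree $d$. By the hairy ball theorem $m\cdot n$ is not constant. So it has finitely many critical values, and its critical set is null. The function $\psi=\arccos(m\cdot n)$ is Lipschitz. On $\{0<\psi<\pi\}$ write $m=\cos\psi\,n-\sin\psi\,e$, with $e$ a unit tangent field. Differentiating gives
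$$|\nabla m|^2=|\nabla\psi-e|^2+|\sin\psi\,q-\cos\psi\,e|^2.\tag{2.2}$$
In particular $\sin\psi\,|q|$ is bounded.

Call a profile *admissible* if it is a Lipschitz homeomorphism and $S/\sigma\le\text{const}\cdot f'$ a.e. For admissible $f$ put
$$\Theta=f^{-1}\circ\psi,\qquad \xi=\nabla\Theta-e,\qquad \zeta=q-\cot\Theta\;e .$$

**Lemma 4.** *If $\xi=0$ a.e., then $m=m_{f,a}$ for some $a$.*

*Proof.* The continuous function $\Theta$ has gradient $e$ on $\{0<\Theta<\pi\}$. Hence it is 1-Lipschitz, and its extreme values are $0$ and $\pi$. These must be attained at antipodal points $a$ and $-a$. This forces $\Theta=\operatorname{dist}(\cdot,a)$. ∎

Write $\langle u\rangle(t)=\int_{\{\Theta=t\}}u/|\nabla\Theta|$, so that $\int_{\mathbb S^2}u=\int_0^\pi\langle u\rangle\,dt$. Define the area, length and flux
$$A=|\{\Theta<t\}|,\qquad L=\langle|\nabla\Theta|\rangle,\qquad \ell=\langle e\cdot\nabla\Theta\rangle .$$
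Then $A$ and $\ell$ are locally absolutely continuous, with $A'=\langle1\rangle$ and $\ell'=\langle q\cdot e\rangle$. The index of $e$ in $\{\Theta<t\}$ is the Lefschetz number $1+d$ of $m$, so (2.1) gives
$$\langle q\cdot\nabla\Theta\rangle=2\pi(1+d)-A .$$
The field $\sin\psi\,e$ is smooth on $\mathbb S^2$. Therefore $S\ell=\int_{\{\Theta<t\}}\operatorname{div}(\sin\psi\,e)$ tends to $0$ as $t\to0$ or $t\to\pi$.

Put $\delta A=A-2\pi(1-c)$ and $\delta\ell=\ell-2\pi\sigma$, and define the *defect*
$$D=c\,\delta A-\sigma\,\delta\ell=2\pi-(2\pi-A)c-\sigma\ell .$$
The preceding formulas give
$$D'=\sigma\big(\langle\xi\cdot\zeta\rangle-2\pi d\big),\qquad \frac S\sigma D\to0\quad\text{as }t\to0,\pi.\tag{2.3}$$
Since $|\xi|^2\ge2(|\nabla\Theta|-e\cdot\nabla\Theta)$, we also have
$$L-\ell\le\tfrac12\langle|\xi|^2\rangle.\tag{2.4}$$

For any locally Lipschitz profile set $b=S\chi-C$ and
$$\rho=f'(f'-1)-(bS)'=f'^2+\frac{S^2}{\sigma^2}-2f'S(C\chi+S),\qquad H=2-f'^2-\frac{S^2}{\sigma^2}+\kappa C^2 .$$
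Since $C\chi+S=\cos(f-t)/\sigma$, we have $\rho\ge0$. Direct computation gives
$$(f'-1)^2+b^2+\kappa C^2=H+2f'(f'-1)+2bS\chi,\tag{2.5}$$
and, wherever $f$ is $C^2$,
$$2\rho\chi-H'=2f'\,\mathcal E(f).\tag{2.6}$$
By (2.2), the left side of (2.5) is the energy density of $m_f$.

**Lemma 5.** *If $f$ is admissible and $\rho\chi\,\delta A$ is integrable, then*
$$E_\kappa(m)-E_\kappa(m_f)=Q-2\int_0^\pi\frac{\rho D}\sigma\,dt+R,$$
*where*
$$Q=\int_0^\pi f'^2\langle|\xi|^2\rangle+S^2\langle|\zeta|^2\rangle\,dt,\qquad R=\int_0^\pi2\rho\chi\,\delta A+H\,\delta A'\,dt .$$

*Proof.* By (2.2), $|\nabla m|^2=|f'\xi+(f'-1)e|^2+|S\zeta+be|^2$, with coefficients evaluated at $t=\Theta$. Expand the squares, and use $\langle\xi\cdot e\rangle=\ell-A'$, $\langle\zeta\cdot e\rangle=\ell'-\chi A'$ and (2.5). This gives
$$E_\kappa(m)=Q+\int_0^\pi2f'(f'-1)\ell+2bS\ell'+HA'\,dt .$$
The same formula holds for $m_f$, with $Q=0$, $\ell=2\pi\sigma$ and $A=2\pi(1-c)$.

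Subtract the two formulas and integrate the middle term by parts. This is allowed because $S\ell\to0$ at both ends, $f'\ell$ and $S\ell'$ are integrable, and $\rho\le\text{const}\cdot f'$. The result is $Q+\int(2\rho\,\delta\ell+H\,\delta A')$. Finally substitute $\delta\ell=\chi\,\delta A-D/\sigma$. ∎

**Folding.** Suppose $f$ is a smooth solution of (1.1), with $f'>0$ on $[0,\pi]$ and $f(\pi-t)=\pi-f(t)$. Then $\rho=O(\sigma^2)$, and $R=\int(H\,\delta A)'=0$ by (2.6). For $0<t\le\pi/2$ put
$$[u](t)=\langle u\rangle(t)+\langle u\rangle(\pi-t),\qquad \bar D(t)=D(t)+D(\pi-t),\qquad G=\max(\bar D,0).$$
The degree cancels in $\bar D'$, so (2.3) gives
$$G(0+)=0,\qquad |G'|\le\sigma\,[\,|\xi||\zeta|\,].\tag{2.7}$$
In particular $G'$ is integrable. Since $\rho\ge0$, Lemma 5 yields
$$E_\kappa(m)-E_\kappa(m_f)\ge\int_0^{\pi/2}f'^2[|\xi|^2]+S^2[|\zeta|^2]-\frac{2\rho G}\sigma\;dt.\tag{2.8}$$

## 3. The onion profile, and Theorem 1 for $\kappa\le0$

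For constant $\lambda>0$ and $f=\arctan(\lambda\tan t)$ on $(0,\pi/2)$, one finds $\mathcal E(f)=-SC\,\Gamma(\lambda,t)$, where
$$\Gamma(\lambda,t)=2\lambda-2-\kappa+\frac{2(\lambda^2-1)}{1+(\lambda^2-1)\sigma^2}.$$
Let $f=f_\kappa$ minimize $E_\kappa(m_f)$ among profiles with $f(\pi-t)=\pi-f(t)$ that satisfy, on $(0,\pi/2)$,
$$0\le f\le t\quad(\kappa\le0),\qquad\qquad t\le f\le\arctan\big((1+\tfrac\kappa2)\tan t\big)\quad(\kappa>0).\tag{3.1}$$
It exists by the direct method. The lower obstacles have $\mathcal E\ge0$ and the upper ones have $\mathcal E\le0$. So they are sub- and supersolutions, and $f$ solves (1.1) on $(0,\pi/2)$. By reflection it does so on $(0,\pi)$.

Points have zero capacity, so $m_f$ is a weak solution on all of $\mathbb S^2$. Hence $f$ is smooth on $[0,\pi]$. By (3.1) and uniqueness for the ODE, $0<f<\pi/2$ on $(0,\pi/2)$.

**The threshold.** For $\kappa<0$ let $\epsilon(\kappa)=E_\kappa(m_{f_\kappa})-E_\kappa(n)$. This is the minimum, over a fixed class of profiles, of
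$$\int|\nabla m_f|^2-\kappa\int|m_f\times n|^2-8\pi .$$
So $\epsilon$ is concave, continuous and strictly decreasing. By [2], $\epsilon(-4)>0$. At $\kappa=-3$ the profile $f=t$ gives the value $0$ and does not solve (1.1), so $\epsilon(-3)<0$. Let $\kappa_*\in(-4,-3)$ be the zero of $\epsilon$.

**The range $\kappa_*\le\kappa<0$.** On $[0,\pi/2]$ put
$$Z(t)=\int_t^{\pi/2}\frac\rho\sigma,\qquad J=\frac{f'S}\sigma .$$
Integrating by parts, with (2.5) and $H'=2\rho\chi$,
$$\frac{E_\kappa(m_f)}{4\pi}=\int_0^{\pi/2}(2\rho+H)\sigma\,dt=H(0)+2Z(0)=2+\kappa-2(J-Z)(0).$$
Since $E_\kappa(n)=4\pi(2+\kappa)$, this says $(J-Z)(0)=-\epsilon(\kappa)/8\pi\ge0$. By (1.1),
$$\sigma(J-Z)'=(1+C)(f'-1-b)^2-\kappa S^2C>0\quad\text{on }(0,\pi/2).$$
Hence $0\le Z<J$ on $(0,\pi/2]$. Also $f'(0)^2=J(0)\ge Z(0)>0$, because $\rho\equiv0$ would force $f=t$. Thus $f'>0$ on $[0,\pi]$, and (2.8) applies.

Let $m\ne\pm n$ be a minimizer. By (2.7),
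$$2\int_0^{\pi/2}\frac{\rho G}\sigma=2\int_0^{\pi/2}ZG'\le\int_0^{\pi/2}S^2[|\zeta|^2]+\Big(\frac{\sigma Z}S\Big)^2[|\xi|^2].$$
Since $\sigma Z/S<f'$, inequality (2.8) forces $\xi=0$, and $m=m_{f,a}$ by Lemma 4. So every minimizer is $\pm n$ or some $m_{f,a}$. The sign of $\epsilon(\kappa)$ decides which occur, as stated in Theorem 1.

**The range $\kappa<\kappa_*$.** Here
$$E_\kappa(m)-E_\kappa(n)=E_{\kappa_*}(m)-E_{\kappa_*}(n)+(\kappa_*-\kappa)\int|m\times n|^2,$$
which is positive unless $m=\pm n$.

For $\kappa=0$ the minimizers are the constants. This proves Theorem 1 for $\kappa\le0$.

## 4. A sharp inequality for unit tangent fields

**Proposition 6.** *Let $U\subset\mathbb S^2$ be open with smooth boundary, and let $e$ be a smooth unit tangent field on $\overline U$. For $0\le t\le s\le\pi/2$,*
$$\int_U\big(\sin s\,|\nabla e|-\cos s\big)_+\ \ge\ (\cos t-\cos s)\,|U|-(\sin s-\sin t)\,\mathcal H^1(\partial U).$$

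Equality holds for the meridian field on the belt $\{t<\operatorname{dist}(\cdot,a)<\pi-t\}$. No assumption is made on the topology of $U$.

**Parallel sets.** For a nonempty compact connected $X\subset\mathbb S^2$, let $X^r=\{\operatorname{dist}(\cdot,X)\le r\}$ and $V(r)=|X^r|$. The function $V$ is continuous. The classical inequality for parallel sets (cf. [12, 13]) states that
$$V''\le2\pi-V\quad\text{in distributions, as long as }X^r\ne\mathbb S^2 .$$
We recall the reason. Replace $X$ by a finite $\varepsilon$-net and take $r>\varepsilon$. Then $X^r$ is a connected union of discs, and $V'$ is its boundary length. Each reentrant corner of turning angle $-\vartheta$ contributes $-2\tan(\vartheta/2)\le-\vartheta$ to $V''$. So $V''$ is at most the total geodesic curvature of the boundary. This is at most $2\pi-V$ by Gauss–Bonnet, since the Euler characteristic is at most one. Now let $\varepsilon\to0$.

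Let $P(X)\in[0,\infty]$ be the right derivative of $V$ at $0$. It equals the boundary length for smooth domains, and it is subadditive under unions. The right derivative of $V$ at $r$ is $P(X^r)$. Since $V-\pi r^2$ is concave on $[0,\infty)$, the function $r\mapsto P(X^r)$ is lower semicontinuous. If $X\neq\mathbb S^2$ and $P(X)<\infty$, then as $r\downarrow0$,
$$|X^r|=|X|+rP(X)+o(r),\qquad P(X^r)\le P(X)+r(2\pi-|X|).\tag{4.1}$$

*Proof of Proposition 6.* Fix $s$. For $Y,L\ge0$ put
$$\Phi(Y,L)=\max_{0\le t\le s}\big\{(\cos t-\cos s)Y-(\sin s-\sin t)L\big\}.$$
This function is continuous, and nonincreasing in $L$. Where $\Phi>0$, we have $Y>0$ and the maximum is attained at $t=\arctan(L/Y)<s$. There $\Phi$ is smooth, with $\Phi_Y=\cos t-\cos s$ and $\Phi_L=\sin t-\sin s$.

Consider finite families of compact connected sets $X_i$, with $P(X_i)<\infty$, whose union contains $\mathbb S^2\setminus U$. Let $U'$ be the complement of the union. Fix $\Lambda>1$ and put
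$$\Psi=\Lambda\int_{U'}(\sin s\,|q|-\cos s)_+-\Phi\Big(|U'|,\sum_iP(X_i)\Big).$$
We show, by induction on the number of sets, that $\Psi\ge0$ for every disjoint family. Taking the components of $\mathbb S^2\setminus U$ and letting $\Lambda\downarrow1$ then proves the proposition.

Suppose a disjoint family has $\Psi<0$. Minimize $\Psi$ over the families $(X_i^{r_i})$ with $0\le r_i\le\pi$ and $r_i+r_j\le\operatorname{dist}(X_i,X_j)$ for $i\neq j$. The minimum is attained, by lower semicontinuity, and is negative. Rename the minimizing family $(X_i)$.

If two of its sets meet, pass to the components of the union. This lowers the number of sets and does not increase $\Psi$, contrary to the induction hypothesis. (For a single set this case does not arise.) So the sets are disjoint. Also $\Phi>0$, so $U'\ne\emptyset$ and each set may still be enlarged.

Let $Y=|U'|$, $P_i=P(X_i)$, $L=\sum P_i$ and $t=\arctan(L/Y)<s$. Let $d_i$ be the total index of $e$ in the components of $\mathbb S^2\setminus U$ contained in $X_i$, and put $\gamma_i=2\pi d_i-|X_i|$. Since $\sum d_i=2$, we have
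$$\sum_i\gamma_i=Y>0,\qquad \sum_i(\gamma_i\sin t-P_i\cos t)=0 .$$
Terms with $\gamma_i\le0$ contribute nonpositively to the second sum. So some $i$ satisfies
$$\gamma_i>0,\qquad \gamma_i\sin t-P_i\cos t\ge0 .$$
For this $i$ we have $\gamma_i\sin s-P_i\cos s>0$. Moreover the integer $d_i$ is at least $1$, so $2\pi-|X_i|\le\gamma_i$.

Replace $X_i$ by $X_i^r$ with $r$ small. For $\phi=(r-\operatorname{dist}(\cdot,X_i))_+$, formula (2.1) gives
$$\int_{X_i^r\setminus X_i}|q|\ge-\int_Uq\cdot\nabla\phi=2\pi d_ir-\int_{\mathbb S^2}\phi=r\gamma_i+o(r).$$
So the integral in $\Psi$ drops by at least $r(\gamma_i\sin s-P_i\cos s)+o(r)$. By (4.1), $Y$ drops by $rP_i+o(r)$, and $L$ grows by at most $r\gamma_i$. Hence $\Psi$ changes by at most
$$-r\big\{(\Lambda-1)(\gamma_i\sin s-P_i\cos s)+(\gamma_i\sin t-P_i\cos t)\big\}+o(r).$$
This is negative for small $r$, contradicting minimality. ∎

## 5. Theorem 1 for $\kappa>0$

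In this section $f=f_\kappa$, $v=f'$ and $0<t<\pi/2$. Put
$$p=\frac{\sigma v}S,\qquad \lambda=\frac{\tan f}{\tan t}.$$
By (3.1), $1\le\lambda\le1+\kappa/2$. In particular $v(0)>0$ and $v(\pi/2)>0$.

### 5.1. Estimates for the profile

**Lemma 7.** *We have $p\le1$ and $C/c\le p\le C/c+\kappa Cc/2$.*

*Proof.* Equation (1.1) reads
$$\sigma p'=C\big(1-p^2-(\kappa+2-2\lambda)\sigma^2\big).\tag{5.1}$$
So $p'<0$ wherever $p>1$. Since $p(0+)=1$, we get $p\le1$.

Let $y=pc/C-1=\sigma c\,\lambda'/\lambda$. It tends to $0$ at both endpoints. From (5.1),
$$\sigma c\,y'=\sigma^2c^2\,\Gamma(\lambda(t),t)+y\,\big\{(S^2-C^2)(y+2)-\sigma^2\big\}.$$
The brace tends to $-2$ at $0$ and to $1$ at $\pi/2$. Hence the integrating factor $\mu>0$ defined by $\sigma c\,\mu'=-\mu\{\cdots\}$ is bounded, and $(\mu y)'=\mu\sigma c\,\Gamma$.

Suppose $\{y<0\}$ has a component $I$. Then $\mu y$ is negative in $I$ and vanishes at its ends. So $\Gamma(\lambda(t),t)$ is negative at some point of $I$ and positive at a later one. But $\lambda$ decreases on $I$, while $\Gamma$ is increasing in $\lambda\ge1$ and nonincreasing in $t$. This is a contradiction. Thus $y\ge0$, that is, $p\ge C/c$.

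It follows that $\lambda$ is nondecreasing. So $C/c=(1+(\lambda^2-1)\sigma^2)^{-1/2}$ is nonincreasing, and its limit at $\pi/2$ is $v(\pi/2)=p(\pi/2)$. By (5.1), $p'\ge-\kappa C\sigma$. Therefore
$$p(t)\le p(\tfrac\pi2)+\kappa\int_t^{\pi/2}C\sigma\le\frac Cc+\kappa\,\frac Cc\cdot\frac{c^2}2.\qquad∎$$

In particular $f'>0$ on $[0,\pi]$, so (2.8) applies.

Define
$$k(t)=\int_t^{\pi/2}\frac{ds}{\sin^3s},\qquad \beta(t)=\chi-\sigma k=\int_t^{\pi/2}\frac{\sin s-\sin t}{\sin^3s}\,ds .$$
Then $(\beta/\sigma)'=-\chi^2/\sigma$, so $\beta/\sigma=\int_t^{\pi/2}\cos^2s\,\sin^{-3}s\,ds\le c\chi^2/2$. It follows that $0<2\beta<\chi$, and that $2\beta=1/t+O(1)$ as $t\to0$.

**Lemma 8.** *There is a locally Lipschitz $N\ge0$ on $(0,\pi/2]$, vanishing near $\pi/2$ and with $N=O(t^2)$, such that $T=S^2-N$ is nondecreasing and $F=\beta T'+N\chi^2$ satisfies*
$$v^2-2S^2v\le F<v^2\quad\text{a.e.}$$

*Proof.* For any $N$,
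$$F=2\beta SCv-\sigma(\beta N/\sigma)'.\tag{5.2}$$
The function $\varphi=v(v-2S^2-2\beta SC)/\sigma$ is bounded. It is negative near $\pi/2$, since $v(\pi/2)\le1$. Define
$$N(t)=\frac\sigma\beta\,\max_{t\le s\le\pi/2}\int_t^s\varphi .$$
Then $0\le N=O(t^2)$, and $N=0$ near $\pi/2$.

On $\{N=0\}$ we have $\varphi\le0$, and $N'=0$ a.e. So a.e. on this set $T'>0$ and $F=2\beta SCv\ge v^2-2S^2v$. Also $F<v^2$ there, because Lemma 7 gives $v\ge SC/(\sigma c)>2\beta SC$.

On a component $(t_1,t_2)$ of $\{N>0\}$ we have $\beta N/\sigma=\int_t^{t_2}\varphi$ and $\varphi(t_2)=0$. So $F=v^2-2S^2v$ by (5.2). It remains to show that
$$W:=\beta T'=v^2-2S^2v-N\chi^2$$
is positive on $(t_1,t_2)$. Since $W(t_2)=2\beta SCv>0$, it suffices to show that $W'<0$ at every zero of $W$.

At such a zero put $u=v-2S^2$. Then $uv=N\chi^2>0$ and $N'=2SCv$. By (1.1), $v'=-\chi u+SC(\chi^2-\kappa-1)$. Substituting these in
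$$W'=2(v-S^2)v'-4SCv^2-N'\chi^2+2N\chi(1+\chi^2)$$
gives
$$\frac{W'}{2SC}=u\Big(\lambda-\kappa-1+\frac p{cC}\Big)-S^2(\chi^2+\kappa+1)-2v^2 .$$
The factor multiplying $u$ is at most $1/c^2$, by Lemma 7 and $\lambda\le1+\kappa/2$. From $2S^2<v\le S/\sigma$ we get $\sigma^2\le\sigma S<1/2$, so $1/c^2<2$. Finally $S^2(\chi^2+1)=S^2/\sigma^2\ge1$. Hence
$$\frac{W'}{2SC}<2v-1-2v^2<0.\qquad∎$$

### 5.2. Control of the defect

Let $m\ne\pm n$ be real-analytic, with the notation of Section 2.

**Lemma 9.** *For a.e. $t\in(0,\pi/2)$,*
$$2\int_t^{\pi/2}kG'\le\int_t^{\pi/2}[|\zeta|^2]+\beta(t)\,[|\xi|^2](t).$$

*Proof.* Let $U_t=\{t<\Theta<\pi-t\}$, which has smooth boundary for all but finitely many $t$. Put $\bar\ell(t)=\ell(t)+\ell(\pi-t)$ and $\bar e=\operatorname{sign}(\cos\Theta)\,e$. For $t<s<\pi/2$,
$$\bar D(t)=4\pi-|U_t|\cos t-\bar\ell(t)\sin t,\qquad \int_{U_t\setminus U_s}q\cdot\bar e=\bar\ell(s)-\bar\ell(t).$$
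For $y>0$ define
$$B(y)=\int_{U_t}\Big\{(|q|-y)_+-(q\cdot\bar e-y)\,\mathbf 1_{\{y<|\cot\Theta|\}}\Big\}.$$
The integrand is nonnegative. Integrating it in $y$ gives
$$\int_0^\infty B(y)\,dy=\frac12\int_{U_t}\big|q-|\cot\Theta|\,\bar e\big|^2=\frac12\int_t^{\pi/2}[|\zeta|^2].\tag{5.3}$$
At $y=\cot s$ the definition reads
$$\int_{U_t}(\sin s\,|q|-\cos s)_+=\sin s\,\big(B(\cot s)+\bar\ell(s)-\bar\ell(t)\big)-\cos s\,\big(|U_t|-|U_s|\big).$$
Apply Proposition 6 to $U_t$ and rearrange:
$$\bar D(s)-\bar D(t)\le\sin s\,B(\cot s)+(\sin s-\sin t)\big(\mathcal H^1(\partial U_t)-\bar\ell(t)\big).$$
The right side is nonnegative, so it also bounds $G(s)-G(t)$. By (2.4),
$$G(s)-G(t)\le\sin s\,B(\cot s)+\tfrac12(\sin s-\sin t)\,[|\xi|^2](t).$$
Divide by $\sin^3s$ and integrate over $s\in(t,\pi/2)$. The left side becomes $\int_t^{\pi/2}kG'$, and (5.3) bounds the first term on the right. ∎

### 5.3. Conclusion

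Let $m$ be a minimizer. Constants have energy $4\pi\kappa/3<E_\kappa(n)$, so $m\ne\pm n$. With $N,T,F$ from Lemma 8, put
$$Z=kT+\frac{N\chi}\sigma=kS^2+\frac{\beta N}\sigma .$$
This function is bounded and vanishes at $\pi/2$. By (5.2) and Lemma 8,
$$-\sigma Z'=\frac{S^2}{\sigma^2}-2\chi SCv+F\ge\rho .$$
As $G\ge0$ and $G(0+)=0$, we obtain, with all integrals over $(0,\pi/2)$,
$$2\int\frac{\rho G}\sigma\le2\int ZG'=2\int kTG'+2\int\frac{N\chi}\sigma G'.$$
Multiply Lemma 9 by $T'\ge0$ and integrate, using $T(0+)=0$:
$$2\int kTG'\le\int T[|\zeta|^2]+\beta T'[|\xi|^2].$$
By (2.7),
$$2\int\frac{N\chi}\sigma G'\le\int N[|\zeta|^2]+N\chi^2[|\xi|^2].$$
Inserting these bounds in (2.8) gives
$$E_\kappa(m)-E_\kappa(m_f)\ge\int_0^{\pi/2}(v^2-F)\,[|\xi|^2]\,dt .$$
Since $F<v^2$ a.e., minimality forces $\xi=0$. By Lemma 4, $m=m_{f,a}$. All these maps have the same energy, so Theorem 1 is proved. ∎

## 6. Skyrmions: proof of Theorem 2

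For $\kappa\ge\kappa_*$ the theorem follows from Theorem 1. So let $\kappa<-2$, and let $m$ minimize $E_\kappa$ in degree zero. Then $m$ is analytic, and $\psi$ takes both values $0$ and $\pi$.

**Step 1: the comparison profile.** Define the increasing homeomorphism $g$ of $[0,\pi]$ by
$$|\{\psi<g(t)\}|=2\pi(1-\cos t).$$
By the coarea formula and the isoperimetric inequality, $g$ is Lipschitz with constant at most $\|\nabla\psi\|_\infty$.

The function $\omega(s,t)=(\kappa+2)\cot s-2\cot t$ is strictly increasing in both variables. Let $t_0$ be the unique zero of $\omega(g(t),t)$. Put $h_g=\log\big(\tan\frac g2\big/\tan\frac t2\big)$ and
$$h(t)=\min_{[t,t_0]}h_g\quad(t\le t_0),\qquad h(t)=\max_{[t_0,t]}h_g\quad(t\ge t_0).$$
Define $f$ by $\tan\frac f2=e^h\tan\frac t2$. Then $f\le g$ on $(0,t_0]$ and $f\ge g$ on $[t_0,\pi)$. Moreover
$$p:=\frac{\sigma f'}S=1+\sigma h'\ge1,\qquad p=1\ \text{ on the open set }\{f\ne g\}.$$
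The comparison with $g$ shows that $S/\sigma$ is bounded. Also $f'=g'$ a.e. on $\{f=g\}$. Hence $f$ is admissible. The function $\delta A$ has the sign of $f-g$, which implies $\delta A=O(\sigma^2)$. So Lemma 5 applies.

**Step 2: $R\ge0$.** On $\{f=g\}$ we have $\delta A=0$, and $\delta A'=0$ a.e. On a component $I$ of $\{f\ne g\}$ we have $f'=S/\sigma$, and therefore
$$\mathcal E(f)=(\kappa+2)SC-2S^2\chi=S^2\,\omega(f(t),t).$$
Both $\omega(f(t),t)$ and $\delta A$ have the sign of $t-t_0$ on $I$, and $\delta A$ vanishes at the ends of $I$. By (2.6), the contribution of $I$ to $R$ is $2\int_If'\mathcal E(f)\,\delta A\ge0$.

**Step 3: the defect.** On $\{f=g\}$ the isoperimetric inequality gives $L\ge2\pi\sigma$. By (2.4),
$$D=\sigma(2\pi\sigma-\ell)\le\frac\sigma2\langle|\xi|^2\rangle\quad\text{a.e. on }\{f=g\}.\tag{6.1}$$
Put
$$\eta=\tanh\frac h2=\frac{\sin\frac{f-t}2}{\sin\frac{f+t}2},\qquad Z=\eta\,\frac{S^2}{\sigma^2}.$$
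Then $|\eta|<1$, $\ \eta(c-C)=1-\cos(f-t)$, and $\sigma\eta'=\frac12(1-\eta^2)(p-1)$. Since $\rho=\frac{S^2}{\sigma^2}\big(p^2+1-2p\cos(f-t)\big)$, these identities give
$$\rho+\sigma Z'=\frac{S^2}{\sigma^2}(p-1)\Big(p-1+2\eta c+\frac{1-\eta^2}2\Big)\le\frac{S^2}{\sigma^2}(p^2-1).$$
The right side is nonnegative and vanishes on $\{f\neq g\}$.

Let $D_+=\max(D,0)$. As $d=0$, (2.3) gives $|D_+'|\le\sigma\langle|\xi||\zeta|\rangle$, and $ZD_+\to0$ at both ends. Using $\rho\ge0$ and (6.1),
$$\begin{aligned}2\int_0^\pi\frac{\rho D}\sigma&\le2\int_0^\pi\frac{S^2}{\sigma^2}(p^2-1)\frac{D_+}\sigma+2\int_0^\pi ZD_+'\\&\le\int_0^\pi\frac{S^2}{\sigma^2}(p^2-1+\eta^2)\langle|\xi|^2\rangle+S^2\langle|\zeta|^2\rangle .\end{aligned}$$
With Lemma 5 and Step 2 this yields
$$E_\kappa(m)-E_\kappa(m_f)\ge\int_0^\pi(1-\eta^2)\frac{S^2}{\sigma^2}\langle|\xi|^2\rangle\,dt .$$
The map $m_f$ is Lipschitz and has degree zero, so the left side is at most $0$. Hence $\xi=0$, and Lemma 4 finishes the proof. ∎

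## 7. The cylinder: proof of Theorem 3

The notation of this section is independent of the previous ones. A bar denotes the mean over a period. We use two results of [1]. For $K\ge3$ the minimizers are $\pm n$. For $0<K<3$, which we now assume, every periodic $\mathbb R^3$-valued $u\in H^1$ satisfies
$$\mathcal F(u)\ge c_K\,\overline{|u|^2},\qquad c_K=2+\tfrac K2-\sqrt{4+K^2/4}.$$
Let $m$ be a minimizer, put $z=m_3^2$, and suppose $z\not\equiv0$. Comparison with $n$ and with in-plane constants gives $\mathcal F(m)\le\min(1,K/2)$.

**Step 1: $z<1/2$.** Apply the inequality above to $(m_1,m_2,0)$. Since $c_K\le K/2$, we get $\overline{m_3'^2}+\frac K2\overline{m_3^2}\le\mathcal F(m)-c_K$. By Fourier series and the Cauchy–Schwarz inequality,
$$\max z\le\Sigma(K)\,\big(\mathcal F(m)-c_K\big),\qquad \Sigma(K)=\sum_{j\in\mathbb Z}\frac1{j^2+K/2}=\frac{\pi\coth(\pi\sqrt{K/2})}{\sqrt{K/2}}.$$
The in-plane field with polar angle $\frac K8\sin2t$ has energy $\frac{K^2}{32}+\frac K2\big(1-J_1(K/4)\big)$, where $J_1$ is the Bessel function. Since $J_1(y)\ge y/2-y^3/16$,
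$$\mathcal F(m)\le\frac K2-\frac{K^2}{32}+\frac{K^4}{2048}.$$
Since $2\sqrt{1+y}\le2+y-y^2/8$ on $[0,1]$, we have $c_K\ge\frac K2-\frac{K^2}{16}+\frac{K^4}{2048}$. Hence
$$\mathcal F(m)-c_K\le\min\big(K^2/32,\ 1-c_K\big).$$
At $K=2.3$ both entries are less than $1/6$, and $\Sigma(2.3)<3$. The function $K^2\Sigma(K)$ increases and $(1-c_K)\Sigma(K)$ decreases. So $z<1/2$ for all $K\in(0,3)$.

We may therefore write $m=(r\cos(t-\theta),\,r\sin(t-\theta),\,m_3)$, with $r^2=1-z$ and $\theta(2\pi)-\theta(0)=2\pi j$, $j\in\mathbb Z$. The energy density is
$$\mathcal L=\frac{m_3'^2}{r^2}+r^2(1-\theta')^2+Kz+Kr^2\sin^2\theta .$$

**Step 2: $j\le0$ is impossible.** We have
$$r^2(1-\theta')^2\ge2(1-\theta')-r^{-2}\ge1-2\theta'-2z,$$
with strict inequality where $z>0$. If $j\le0$, then $\mathcal F(m)>1+(K-2)\bar z\ge\min(1,K/2)$, a contradiction.

**Step 3: $j\ge1$ is impossible.** As in [1], choose $a>0$ so that $\omega(\theta)=\sqrt{a^2+K\sin^2\theta}$ satisfies $\int_0^{2\pi}d\theta/\omega=2\pi$. Put $b=\sqrt{a^2+K}$. By Gauss's formula the arithmetic–geometric mean of $a$ and $b$ is $1$. Hence $ab\le1\le(a+b)/2$. Define
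$$\eta=\tfrac K4\sin2\theta,\qquad B_0=\tfrac14(a^2+b^2-2),\qquad B=\omega-1+\tfrac K4\cos2\theta=B_0-\tfrac12(\omega-1)^2 .$$
Expanding shows that
$$\begin{aligned}\mathcal L={}&1-a^2+2(\omega-1)\theta'+(z\eta)'+z\,(b^2-1-2B\omega)\\&+\Big\{\frac{m_3'^2}{r^2}-2\eta m_3m_3'\Big\}+\Big\{r^2(\theta'-\omega)^2-2Bz(\theta'-\omega)\Big\}.\end{aligned}$$
Since $z<r^2\le1$, the two braces are at least $-\eta^2z$ and $-B^2z$. We have the following elementary bounds.

- $B_0\le(b-a)^2/4\le K^2/16$, because $ab\le1$ and $b-a=K/(a+b)$.
- $(\omega-1)^2\le(b-1)^2\le4B_0$, because $b\ge2-a$. Hence $|B|\le B_0$.
- $2B\omega\le2B_0+B_0^2$. This is clear for $\omega\le1$. For $\omega\ge1$, use $2B\omega\le2B_0\omega-(\omega-1)^2$.

As $b^2-1=2B_0+K/2$, it follows that
$$b^2-1-2B\omega-\eta^2-B^2\ge\frac K2-\frac{K^2}{16}-\frac{K^4}{128}>0\qquad(0<K<3).$$
Let $\bar\omega$ be the mean of $\omega$ in $\theta$. By Jensen's inequality $\bar\omega\ge1$. Integrating the identity for $\mathcal L$, we get for $j\ge1$
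$$\mathcal F(m)>1-a^2+2j(\bar\omega-1)\ge1-a^2+2(\bar\omega-1).$$
By the same identity, the right side is the energy of the in-plane field with $\theta'=\omega(\theta)$, which is $2\pi$-periodic by the choice of $a$. This contradicts minimality. Hence $m_3\equiv0$. ∎
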